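\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rk}{\operatorname{rk}}

\theoremstyle{plain}
\newtheorem{defi}{Definition}[section]
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{proposition}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{corollary}[defi]{Corollary}
\newtheorem{ass}[defi]{Assumption}

\title{The number of eigenvalues of a regular matrix pencil that can be placed by real output feedback}
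\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A real matrix pencil $sE-A$ is perturbed by $BKC$, where $B$ and $C$ are fixed and $K$ is a real $m\times p$ matrix. At most $mp$ eigenvalues can be placed arbitrarily in this way. We show that, for fixed $\min\{m,p\}$, at least $mp-O(\log(m+p))$ eigenvalues can be placed. The bound does not depend on the size of the pencil and holds for every nondegenerate system. For two outputs we show that a logarithmic loss really occurs. The lower bound comes from a Borsuk--Ulam theorem for orthonormal frames, which we prove with Morava $E$-theory and Drinfeld level structures. The results are applied to partial pole placement for differential-algebraic equations with several inputs and outputs.
\end{abstract}

\section{Introduction}

Let $E,A\in\R^{n\times n}$, $B\in\R^{n\times m}$ and $C\in\R^{p\times n}$ with $m,p\geq2$. We study the spectrum of the pencils
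\begin{equation}\label{closed}
sE-A-BKC,\qquad K\in\R^{m\times p}.
\end{equation}
The system $\Sigma=(E,A,B,C)$ is fixed and only $K$ may be chosen. We ask for the number $M(\Sigma)$ of eigenvalues of \eqref{closed} that can be placed arbitrarily, with any prescribed precision.

For rank one perturbations of a regular pencil, the corresponding number was determined by Gernandt and Trunk \cite{GT17}. They treated free perturbations and perturbations with one fixed factor, which covers state feedback with a single input. Free perturbations of higher rank were treated in \cite{BR19}. In these problems the answer is read off from canonical forms, and it is the same over $\R$ and over $\C$. In \eqref{closed} both outer factors are fixed. This is static output feedback, the equations for $K$ are nonlinear, and the field matters.

A parameter count gives $M(\Sigma)\leq mp$. For generic systems with $E=I_n$ and $n=mp$, all eigenvalues can be placed with complex $K$ \cite{BB81}. For real $K$, Wang \cite{W92} proved that all eigenvalues of a generic system can be placed if $n<mp$. For $n=mp$ this can fail \cite{RS98}, and it fails on an open set of systems whenever $m$ and $p$ are both even \cite{EG02}. Wang's proof perturbs a degenerate compensator. A generic system with $n\geq mp$ has none, so his method gives no information once the system is large compared with the gain.

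In the range $n\geq mp$, the explicit lower bounds known to us are far from $mp$. The classical one is $m+p-1$ \cite{DW75,K75}. Refined linear methods reach the order $\max\{m,p\}\log\min\{m,p\}$ \cite{SM98}. The height of the first Stiefel--Whitney class of the real Grassmannian, used in \cite{LK92}, is less than $2(m+p)$. Byrnes \cite{B83} related real pole placement to the Lusternik--Schnirelmann category of the Grassmannian. With rational cohomology his argument gives about $mp/4$, see Proposition \ref{quarter}.

Put $q=\min\{m,p\}$, and let $\alpha(j)$ be the number of ones in the binary expansion of $j$. We obtain the following results.
\begin{itemize}
\item[\rm (i)] Our main result is that every nondegenerate system satisfies
\begin{equation}\label{mainbound}
mp-17\,q^3\,2^{q}\log_2(m+p)\;\leq\; M(\Sigma)\;\leq\; mp .
\end{equation}
Nondegeneracy (Assumption \ref{nondeg}) holds for generic $A,B,C$ as soon as $\rk E\geq mp$. Thus for a fixed number of inputs, or of outputs, the parameter count is correct over the reals up to a logarithmic term.
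\item[\rm (ii)] For $p=2$ and every $n\geq 2m$ there is a nonempty open set of systems with
\[
M(\Sigma)\leq 2m+1-\alpha(m+1).
\]
For $m=2^j-2$ this is $mp-(j-1)$. Hence the logarithm in \eqref{mainbound} cannot be replaced by a function of smaller order.
\end{itemize}

The proof of (i) is topological, but ordinary cohomology does not see the relevant obstruction. The Euler class in question is $2$-torsion, and it vanishes in ordinary cohomology once about $2(m+p)$ conditions are imposed. We detect it in Morava $E$-theory of height $q$. The model for this is the work of Astey \cite{A80} and Davis \cite{D84} on nonimmersions of real projective spaces. They use Brown--Peterson theory on a product of two projective spaces, and for $q=2$ our Theorem \ref{frames} is a coarse form of such results. To handle any number of factors we pass to Drinfeld's ring of level structures \cite{Dr74}, whose role in Morava $E$-theory is known from \cite{HKR00,S97}. In this regular local ring the Euler class has a leading term that can be written down. The count in (ii) is the one in Milgram's nonsingular bilinear maps \cite{M67}. The point of our construction is that it is realized by a feedback system.

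We do not determine $M(\Sigma)$ exactly. The lower bound in \eqref{mainbound} is $(1-o(1))mp$ when $q\leq(1-\varepsilon)\log_2(m+p)$, but it is void when $m$ and $p$ are comparable. In that case Proposition \ref{quarter} gives $M(\Sigma)$ only up to a constant factor. We also do not know whether a logarithmic loss occurs for $q\geq3$.

Section \ref{secgr} translates the problem to the Grassmannian. Sections \ref{seceuler} and \ref{secframes} contain the topological part. Statements (i) and (ii) are proved in Sections \ref{secmain} and \ref{secupper}, and the last section treats differential-algebraic equations.

\section{Placeable eigenvalues and the Grassmannian}\label{secgr}

Throughout, $N=m+p$. A tuple $(\lambda_1,\ldots,\lambda_k)\in\C^k$ is called \emph{symmetric} if the polynomial $\prod_i(s-\lambda_i)$ is real.

\begin{defi}\rm
A symmetric tuple is \emph{placeable} if it is a limit of tuples $(\mu_1,\ldots,\mu_k)$ such that, for some $K\in\R^{m\times p}$, the pencil \eqref{closed} is regular and $\prod_i(s-\mu_i)$ divides its determinant. We denote by $M(\Sigma)$ the largest $k$ such that all symmetric $k$-tuples are placeable.
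\end{defi}

The placeable $k$-tuples form a closed set. It therefore suffices to consider tuples of pairwise distinct numbers.

For a real $N\times p$ matrix $X$ with upper block $X_1\in\R^{p\times p}$ and lower block $X_2\in\R^{m\times p}$ we set
\begin{equation}\label{chi}
\chi_X(s):=\det\begin{pmatrix}sE-A&BX_2\\ C&X_1\end{pmatrix}.
\end{equation}
This is an alternating multilinear function of the columns $x_1,\ldots,x_p$ of $X$. Hence it is a linear function of $x_1\wedge\cdots\wedge x_p\in\Lambda^p\R^N$. If $X$ has rank $p$, then up to a nonzero factor $\chi_X$ depends only on the column space of $X$, which is a point of the Grassmannian $\Gr_p(\R^N)$. If $X_1$ is invertible, a Schur complement gives
\begin{equation}\label{schur}
\chi_X(s)=\det X_1\cdot\det(sE-A-BKC),\qquad K=X_2X_1^{-1}.
\end{equation}

The following condition is the real version of the nondegeneracy of \cite{BB81}.

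\begin{ass}\label{nondeg}
The system $\Sigma$ is \emph{nondegenerate}: $\chi_X$ is not the zero polynomial for any real $X$ of rank $p$.
\end{ass}

In particular, all pencils \eqref{closed} are then regular.

\begin{lemma}\label{compact}
Let $\Sigma$ satisfy Assumption \ref{nondeg}. A symmetric tuple of distinct numbers $\lambda_1,\ldots,\lambda_k$ is placeable if and only if there is a real $X$ of rank $p$ with $\chi_X(\lambda_i)=0$ for all $i$.
\end{lemma}

\begin{proof}
Any such $X$ is a limit of matrices with invertible upper block. Since $\chi_X\neq0$, the corresponding polynomials \eqref{schur} have roots that converge to $\lambda_1,\ldots,\lambda_k$.

Conversely, take a sequence of gains as in the definition. Represent the column space of each $\binom{I_p}{K}$ by a matrix with orthonormal columns. A limit point $X$ of these matrices has the required property.
\end{proof}

We first record what Byrnes' covering argument \cite{B83} gives for arbitrary $m$ and $p$.

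\begin{proposition}\label{quarter}
Let $\Sigma$ satisfy Assumption \ref{nondeg}. A symmetric tuple consisting of $r$ real numbers and $c$ conjugate pairs is placeable if $r+c\leq\lfloor m/2\rfloor\lfloor p/2\rfloor$. In particular, $M(\Sigma)\geq\lfloor m/2\rfloor\lfloor p/2\rfloor$.
\end{proposition}

\begin{proof}
Let $\gamma$ be the tautological bundle on $\Gr_p(\R^N)$ and let $p_1$ be its first rational Pontryagin class. On the open set $U_\lambda=U_{\bar\lambda}$ where $\chi_X(\lambda)\neq0$, the matrix in \eqref{chi} defines an isomorphism $\C^n\oplus(\gamma\otimes\C)\to\C^{n+p}$. So $p_1$ vanishes on $U_\lambda$.

If a tuple of distinct numbers as in the statement is not placeable, then by Lemma \ref{compact} the Grassmannian is covered by $r+c$ such sets. Hence $p_1^{r+c}=0$.

The Pontryagin classes of $\gamma$ generate a ring isomorphic to the rational cohomology of $\Gr_{\lfloor p/2\rfloor}(\C^{\lfloor m/2\rfloor+\lfloor p/2\rfloor})$, with $p_1$ corresponding to the first Chern class \cite{T62}. Therefore $p_1^t\neq0$ for $t\leq\lfloor m/2\rfloor\lfloor p/2\rfloor$.
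\end{proof}

\section{Euler classes on products of real projective spaces}\label{seceuler}

In this section and the next, $q\geq2$ is an arbitrary integer. We use three published results.

\medskip
\noindent{\bf (F1)} Let $\EE$ be Morava $E$-theory of height $q$ over $\overline{\mathbb F}_2$. It is an even periodic commutative $S$-algebra \cite{GH04} with $\EE^0=W(\overline{\mathbb F}_2)[[u_1,\ldots,u_{q-1}]]$. We fix a complex orientation with Thom and Euler classes in degree zero. Its formal group law $+_F$ is a universal deformation of a formal group law of height $q$.

Let $Y_0=(\CP^\infty)^q$, let $H_i$ be the tautological line bundle of the $i$th factor, and let $y_i$ be its Euler class. Then
\[
S:=\EE^0(Y_0)=\EE^0[[y_1,\ldots,y_q]]
\]
is a regular local ring of dimension $2q$. For $I\subseteq\{1,\ldots,q\}$, the Euler class of $\bigotimes_{i\in I}H_i$ is the formal sum $y_I$ of the $y_i$ with $i\in I$. Here $y_\emptyset=0$. The Euler class of $H_i^{\otimes2}$ is $[2](y_i)=y_i+_Fy_i$.

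\medskip
\noindent{\bf (F2)} (Drinfeld \cite[Proposition 4.3]{Dr74}, see also \cite{S97}.) The ring $\Dc$ that classifies level $(\mathbb Z/2)^q$-structures on this formal group is a quotient of $S$. It is a regular local ring of dimension $q$, and its maximal ideal $\mathfrak m$ is generated by $y_1,\ldots,y_q$. In $\Dc[[T]]$ one has
\begin{equation}\label{level}
[2](T)=(\text{unit})\cdot\prod_{I\subseteq\{1,\ldots,q\}}(T-y_I).
\end{equation}
In particular, $[2](y_i)=0$ in $\Dc$.

\medskip
\noindent{\bf (F3)} (\cite[Chapter V]{EKMM97}, see also \cite{S99}.) Let $\Rc$ be a commutative $S$-algebra with $\pi_{\rm odd}\Rc=0$, and let $J\subset\pi_0\Rc$ be generated by a regular sequence $a_1,\ldots,a_r$ on $\pi_*\Rc$. Then the $\Rc$-module $\Qc=\Rc/a_1\wedge_\Rc\cdots\wedge_\Rc\Rc/a_r$ has a unital product in the homotopy category of $\Rc$-modules. Its unit induces an isomorphism $\pi_0\Rc/J\cong\pi_0\Qc$.

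\medskip
For $0\neq g\in\Dc$ let $\ord g$ be the largest $j$ with $g\in\mathfrak m^j$. The associated graded ring of $\Dc$ is the polynomial ring $\overline{\mathbb F}_2[y_1,\ldots,y_q]$. So $\ord$ is additive, and initial forms are multiplicative. For $I\neq\emptyset$ the initial form of $y_I$ is $\sum_{i\in I}y_i$. Comparing the coefficients of $T$ in \eqref{level} gives
\begin{equation}\label{orders}
\ord y_I=1\quad(I\neq\emptyset),\qquad \ord 2=2^q-1 .
\end{equation}

For $d\geq1$ let $Y=(\RP^{2d-1})^q$, and let $L_i$ be the tautological real line bundle of the $i$th factor. The bundles $L_i\otimes\C$ define a map $Y\to Y_0$, and hence a homomorphism $S\to\EE^0(Y)$. The next lemma lets us avoid computing $\EE^0(Y)$.

\begin{lemma}\label{kernel}
If $g\in S$ maps to zero in $\EE^0(Y)$, then its image in $\Dc$ lies in the ideal $(y_1^d,\ldots,y_q^d)$.
\end{lemma}

\begin{proof}
Let $J$ be the kernel of $S\to\Dc/(y_1^d,\ldots,y_q^d)$. Both $S$ and $\Dc$ are regular local rings, so the kernel of $S\to\Dc$ is generated by a regular sequence. Appending $y_1^d,\ldots,y_q^d$ gives a regular sequence that generates $J$.

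For a space $Z$ write $\EE^Z$ for the function spectrum $F(Z_+,\EE)$. Apply (F3) to $\Rc=\EE^{Y_0}$ and $J$, and let $\eta:\Rc\to\Qc$ be the unit. For $e\in J$, multiplication by $e$ on $\Qc$ is the composite
\[
\Qc\simeq\Rc\wedge_\Rc\Qc\xrightarrow{\ \eta(e)\wedge1\ }\Qc\wedge_\Rc\Qc\longrightarrow\Qc .
\]
Since $\eta(e)=0$, this is the zero map of $\Rc$-modules.

The circle bundle of $H^{\otimes2}$ over $\CP^\infty$ is $\RP^\infty$, and $H$ pulls back to the complexified tautological bundle. The sphere bundle of $H^{\oplus d}$ over this space is $(S^\infty\times S^{2d-1})/\pm1\simeq\RP^{2d-1}$. So there is a tower
\[
Y\simeq Y_{2q}\to\cdots\to Y_1\to Y_0
\]
in which $Y_l\to Y_{l-1}$ is the sphere bundle of the pullback of one of the bundles $H_i^{\otimes2}$, $H_i^{\oplus d}$. The Euler class $e_l$ of that bundle is $[2](y_i)$ or $y_i^d$, and therefore $e_l\in J$. The Thom isomorphism gives cofibre sequences of $\Rc$-modules
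\[
\EE^{Y_{l-1}}\xrightarrow{\ e_l\ }\EE^{Y_{l-1}}\longrightarrow\EE^{Y_l}.
\]
For every $\Rc$-module map $\varphi:\EE^{Y_{l-1}}\to\Qc$ we have $\varphi\circ e_l=e_l\circ\varphi=0$. Hence $\varphi$ extends to $\EE^{Y_l}$. Starting with $\varphi=\eta$, we find that $\eta$ factors through $\EE^Y$. On $\pi_0$ this says that $S\to S/J$ factors through $\EE^0(Y)$.
\end{proof}

\section{Common zeros of odd functions of orthonormal frames}\label{secframes}

We call a continuous function $f:(S^{N-1})^q\to\R$ \emph{odd} if it changes sign whenever one of its $q$ arguments is replaced by its negative. Multilinear forms are examples.

\begin{theorem}\label{frames}
Let $2\leq q\leq N$ and $1\leq k\leq qN-17q^32^q\log_2N$. For any odd functions $f_1,\ldots,f_k$ on $(S^{N-1})^q$ there are orthonormal vectors $v_1,\ldots,v_q\in\R^N$ with $f_l(v_1,\ldots,v_q)=0$ for all $l$.
\end{theorem}

The theorem follows from a more precise statement, in which the loss is governed by binary digits.

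\begin{proposition}\label{precise}
For an integer $\ell\geq1$ put
\[
\nu=q\,\alpha(\ell)-\alpha(q\ell),\qquad \rho=(2^q-1)\,\nu+\binom q2+1 .
\]
Assume that $\ell$ is divisible by a power $2^a\geq4q\rho$. Then the conclusion of Theorem \ref{frames} holds for $N\geq2(\ell+\rho)$ and $k\leq2q\ell$.
\end{proposition}

We first expand a power of the Euler class $x:=y_{\{1,\ldots,q\}}$.

\begin{lemma}\label{expand}
Under the assumptions of Proposition \ref{precise} let $d=\ell+\rho$. There are an odd integer $c$ and an element $g\in(y_1,\ldots,y_q)^{q\ell}$ such that in $S$
\[
x^{q\ell}\equiv2^\nu c\,(y_1\cdots y_q)^\ell+2^{\nu+1}g\pmod{(y_1^d,\ldots,y_q^d)}.
\]
\end{lemma}

\begin{proof}
Write $x=y_1+\cdots+y_q+h$ with $h\in(y_1,\ldots,y_q)^2$. Then
\begin{equation}\label{multi}
x^{q\ell}=\sum_{w_1+\cdots+w_q+t=q\ell}\frac{(q\ell)!}{w_1!\cdots w_q!\,t!}\;y_1^{w_1}\cdots y_q^{w_q}\,h^t ,
\end{equation}
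and the summand with index $(w,t)$ lies in $(y_1,\ldots,y_q)^{q\ell+t}$. By Legendre's formula, the exponent of $2$ in its multinomial coefficient is
\begin{equation}\label{legendre}
\alpha(w_1)+\cdots+\alpha(w_q)+\alpha(t)-\alpha(q\ell).
\end{equation}
For $w_1=\cdots=w_q=\ell$ and $t=0$ this equals $\nu$.

Consider any other summand that does not lie in $(y_1^d,\ldots,y_q^d)$, and put $z_i=w_i-\ell$. Then $w_i\leq d-1$ for all $i$, and $q\ell+t\leq q(d-1)$. In other words, $z_i\leq\rho-1$ and $t\leq q(\rho-1)$. Since $\sum_iz_i=-t$, it follows that
\[
|z_i|<2q\rho\leq2^{a-1}\qquad\text{for all }i,
\]
and that some $z_i$ is nonzero.

We claim that $\alpha(\ell+z)\geq\alpha(\ell)+1$ whenever $0<|z|<2^{a-1}$. Recall that $2^a$ divides $\ell$. For $z>0$ we have $\alpha(\ell+z)=\alpha(\ell)+\alpha(z)$. For $z<0$ we have
\[
\alpha(\ell+z)=\alpha(\ell-2^a)+\alpha(2^a+z)\geq(\alpha(\ell)-1)+2,
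\]
because $2^{a-1}<2^a+z<2^a$. This proves the claim. So \eqref{legendre} is at least $\nu+1$ for the summand under consideration, and the lemma follows from \eqref{multi}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{precise}]
Let $d=\ell+\rho$. After restricting to a subspace and adding zero functions, we may assume that $N=2d$ and $k=2q\ell$.

On $Y=(\RP^{2d-1})^q$ the functions $f_{2l-1}+\mathrm if_{2l}$ are sections of $(L_1\otimes\cdots\otimes L_q)\otimes\C$. The inner product $\langle v_i,v_j\rangle$ is a section of $(L_i\otimes L_j)\otimes\C$. If the assertion is false, these $q\ell+\binom q2$ sections have no common zero. Then the Euler class of the direct sum of the corresponding line bundles vanishes in $\EE^0(Y)$. This class is the image of
\[
x^{q\ell}\Delta,\qquad\text{where}\quad\Delta=\prod_{i<j}y_{\{i,j\}} .
\]
By Lemmas \ref{kernel} and \ref{expand}, the element
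\[
\omega=2^\nu c\,(y_1\cdots y_q)^\ell\Delta+2^{\nu+1}g\,\Delta
\]
of $\Dc$ lies in the ideal $(y_1^d,\ldots,y_q^d)$.

By \eqref{orders}, the first summand of $\omega$ has order
\[
(2^q-1)\nu+q\ell+\binom q2=q\ell+\rho-1,
\]
and the second lies in a higher power of $\mathfrak m$. So the initial form of $\omega$ is $(y_1\cdots y_q)^\ell P$, where $P\in\overline{\mathbb F}_2[y_1,\ldots,y_q]$ is a nonzero form of degree $\rho-1$. Every exponent that occurs in this polynomial is at most $\ell+\rho-1=d-1$.

On the other hand, $y_1^d,\ldots,y_q^d$ form a regular sequence in the associated graded ring. Hence the initial form of every nonzero element of $(y_1^d,\ldots,y_q^d)\subset\Dc$ lies in the monomial ideal generated by $y_1^d,\ldots,y_q^d$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{frames}]
Put $\rho_0=q2^q\log_2N$ and choose $a$ with $4q\rho_0\leq2^a<8q\rho_0$. Let $\ell$ be the largest integer multiple of $2^a$ with $\ell\leq N/2-\rho_0$. Then
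\[
2q\ell>qN-2q(8q+1)\rho_0\geq qN-17q^2\rho_0\geq k,
\]
and in particular $\ell\geq1$. We have $\alpha(\ell)\leq\log_2N$, and so $\nu\leq q\log_2N-1$. Since $\binom q2+1\leq2^q-1$, this gives $\rho\leq\rho_0$. Thus $2^a\geq4q\rho$ and $N\geq2(\ell+\rho)$, and Proposition \ref{precise} applies.
\end{proof}

For infinitely many $N$ the loss is bounded in terms of $q$ alone. Indeed, if $\ell$ is a large power of two, then $\nu=q-\alpha(q)$, so $\rho$ does not depend on $\ell$. For $N=2(\ell+\rho)$ the proposition then allows $k=qN-2q\rho$.

\begin{corollary}\label{linear}
Let $q=\min\{m,p\}$, $N=m+p$ and $1\leq k\leq mp-17q^32^q\log_2N$. Any $k$ real linear forms on $\Lambda^p\R^N$ vanish simultaneously at some nonzero decomposable vector. In particular, for any $k$ subspaces of dimension $m$ in $\R^N$, there is a real subspace of dimension $p$ that meets each of them nontrivially.
\end{corollary}

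\begin{proof}
The Hodge star identifies $\Lambda^p\R^N$ with $\Lambda^m\R^N$ and preserves decomposable vectors. So we may regard the forms as alternating $q$-linear forms on $\R^N$. Since $mp\leq qN$, Theorem \ref{frames} applies. Meeting a given subspace of dimension $m$ is one linear condition on $\Lambda^p\R^N$.
\end{proof}

\section{Eigenvalue placement with real output feedback}\label{secmain}

We now prove the main result. Its second part shows that the placement is exact outside a nowhere dense set of target spectra.

\begin{theorem}\label{main}
Let $\Sigma=(E,A,B,C)$ satisfy Assumption \ref{nondeg} and let $q=\min\{m,p\}\geq2$. Then the following statements hold.
\begin{itemize}
\item[\rm (a)] We have
\[
mp-17q^32^q\log_2(m+p)\leq M(\Sigma)\leq mp .
\]
\item[\rm (b)] Let $1\leq k\leq mp-17q^32^q\log_2(m+p)$. There is an open dense set of real monic polynomials $\psi$ of degree $k$, for each of which there is a $K\in\R^{m\times p}$ such that $\psi$ divides the nonzero polynomial $\det(sE-A-BKC)$.
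\end{itemize}
\end{theorem}

\begin{proof}
We begin with (b). Let $\psi$ be a real monic polynomial of degree $k$ with simple roots. Denote its real roots by $\lambda_1,\ldots,\lambda_r$ and its roots in the upper half-plane by $\mu_1,\ldots,\mu_c$, so that $r+2c=k$. Choose small, pairwise disjoint open intervals $I_i\ni\lambda_i$. The conditions
\[
\int_{I_i}\chi_X(s)\,ds=0\quad(1\leq i\leq r),\qquad \chi_X(\mu_j)=0\quad(1\leq j\leq c)
\]
are $k$ real linear conditions on $x_1\wedge\cdots\wedge x_p$. By Corollary \ref{linear} they have a real solution $X$ of rank $p$.

By Assumption \ref{nondeg} we have $\chi_X\neq0$. So $\chi_X$ changes sign in each $I_i$ and has an isolated zero at each $\mu_j$. Let $X'$ be a real matrix close to $X$ whose upper block is invertible. Then $\chi_{X'}$ has a real root in each $I_i$ and a nonreal root close to each $\mu_j$. By \eqref{schur}, the determinant of \eqref{closed} for the corresponding $K$ has a real monic divisor of degree $k$ that is as close to $\psi$ as we wish.

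The set of such divisors is therefore dense. It is also semialgebraic, so it contains an open dense set. This proves (b), and with it the lower bound in (a).

For each $K$ the regular pencil \eqref{closed} has finitely many eigenvalues. Hence the $k$-tuples of eigenvalues of the pencils \eqref{closed} form a semialgebraic subset of $\C^k$ of real dimension at most $mp$. Its closure has the same dimension, so it cannot contain $\R^k$ if $k>mp$. This is the upper bound in (a).
\end{proof}

\section{An upper bound for two outputs}\label{secupper}

In this section we show that the error term in Theorem \ref{main} has the correct order for $q=2$. Transposing \eqref{closed} exchanges $m$ and $p$, so we take $p=2$.

\begin{theorem}\label{upper}
Let $p=2$ and $n\geq2m$. There is a nonempty open set of nondegenerate systems $\Sigma$ of size $n$ with $M(\Sigma)\leq2m+1-\alpha(m+1)$.
\end{theorem}

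Let $\Pc_D$ be the space of real polynomials of degree at most $D$. Let $\Tc_D$ be the space of linear maps $T:\Pc_D\to\Pc_D$ for which there are constants $t_0$ and $t_\infty$ with the following property: for all $f$, the constant coefficient of $Tf$ is $t_0$ times that of $f$, and the coefficient of $s^D$ in $Tf$ is $t_\infty$ times that in $f$. For $T\in\Tc_D$ put
\[
b_T(f,g):=f\cdot Tg-g\cdot Tf .
\]
The constant coefficient and the coefficient of $s^{2D}$ cancel, so $b_T(f,g)\in s\,\Pc_{2D-2}$.

A pair $f,g\in\Pc_D^{\,r}$ is called \emph{admissible} if $f$ and $g$ are linearly independent over $\R$ and $f_ig_j=f_jg_i$ for all $i,j$. We only need the case $r=1$ of the next lemma, but the induction requires all $r$.

\begin{lemma}\label{doubling}
For all $D,r\geq1$ there is a $T\in\Tc_D$ with the following properties.
\begin{itemize}
\item[\rm (a)] The values of $b_T$ span a space of dimension at most $2D-\alpha(D)$.
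\item[\rm (b)] We have $\sum_{i=1}^rb_T(f_i,g_i)\neq0$ for every admissible pair $f,g\in\Pc_D^{\,r}$.
\end{itemize}
\end{lemma}

\begin{proof}
An admissible pair has the form $f_i=h_iF$, $g_i=h_iG$. Here $F$ and $G$ are coprime and linearly independent real polynomials, and the real polynomials $h_i$ are not all zero.

For $D=1$ take $T=s\frac{d}{ds}$. The values of $b_T$ are multiples of $s$, which gives (a). The $h_i$ are constants, and the sum in (b) equals $s(FG'-GF')\sum_ih_i^2\neq0$.

Now let $D=2e$ or $D=2e+1$ with $e\geq1$. Let $T'\in\Tc_e$ satisfy the lemma for $e$ and $2r$, and let $t_0,t_\infty$ be its constants. Write $f(s)=f^+(w)+sf^-(w)$ with $w=s^2$, and let $T'$ act on polynomials in $w$. We define
\[
(T_0f)(s)=f(-s),\qquad T_1f=T'f^++s\,T''f^-,
\]
where
\[
T''u=\begin{cases}(T'-t_\infty)(wu),&\text{for }D=2e,\\[0.5ex] w^{-1}(T'-t_0)u,&\text{for }D=2e+1.\end{cases}
\]
In both cases $T''$ takes values in $\Pc_{e-1}$, and $T_0,T_1\in\Tc_D$. Let $\delta=1$ for even $D$ and $\delta=0$ for odd $D$. The polynomial $b_{T_0}(f,g)$ is odd in $s$. The even part of $b_{T_1}(f,g)$ equals
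\begin{equation}\label{even}
b_{T'}(f^+,g^+)+w\,(f^-\,T''g^--g^-\,T''f^-)=b_{T'}(f^+,g^+)+b_{T'}(w^\delta f^-,w^\delta g^-).
\end{equation}
We show that $T=T_0+\varepsilon T_1$ has the required properties for small $\varepsilon>0$.

The odd polynomials in $s\,\Pc_{2D-2}$ form a space of dimension $D$. By \eqref{even}, the even parts of the values of $b_T$ span a space of dimension at most $2e-\alpha(e)$. Since $D+2e-\alpha(e)=2D-\alpha(D)$, property (a) holds.

Assume that (b) fails for a sequence $\varepsilon\to0$. Replacing $f,g$ by another basis of their span multiplies the sum in (b) by a nonzero constant. So we may take the offending pairs orthonormal for a fixed inner product, and pass to a limit $f,g$, which is again admissible. Taking odd and even parts separately, we find that $\sum_ib_{T_0}(f_i,g_i)=0$ and that the sum of the expressions \eqref{even} for the pairs $(f_i,g_i)$ is zero. The first equation reads
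\[
\Big(\sum_ih_i(s)h_i(-s)\Big)\big(F(s)G(-s)-G(s)F(-s)\big)=0 .
\]
On the imaginary axis the first factor equals $\sum_i|h_i|^2$, so the second factor is the zero polynomial. As $F$ and $G$ are coprime, it follows that $F(-s)=\pm F(s)$ and $G(-s)=\pm G(s)$ with a common sign. The minus sign would give a common root at $0$. So $F$ and $G$ are even, and therefore $f_i^\pm=h_i^\pm F^+$ and $g_i^\pm=h_i^\pm G^+$. Consequently
\[
(f_i^+,w^\delta f_i^-)_{i=1}^r,\qquad(g_i^+,w^\delta g_i^-)_{i=1}^r
\]
is an admissible pair in $\Pc_e^{\,2r}$. By property (b) of $T'$, the sum of the expressions \eqref{even} is not zero. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Take $T$ from Lemma \ref{doubling} with $D=m+1$ and $r=1$, and put $k=2m+2-\alpha(m+1)$. Choose a real $s_0\neq0$ such that the bilinear form $b_T(\cdot,\cdot)(s_0)$ is not zero. We set
\[
\beta(f,g)(s):=s^{2m}\,\frac{b_T(f,g)(s_0+1/s)}{s_0+1/s}.
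\]
This is a polynomial of degree at most $2m$, and it is nonzero for linearly independent $f,g$. The values of $\beta$ span a space $W$ with $\dim W\leq k$.

The coefficient of $s^{2m}$ in $\beta$ is a nonzero wedge product of two linear forms on $\Pc_{m+1}$. So we can identify $\Pc_{m+1}$ with $\R^{2+m}$ in such a way that this coefficient is $\det X_1$, where $X=(f,g)$. By construction $\beta(X)=\det(P_1X_1+P_2X_2)$ for real rational matrices $P_1$ and $P_2$. Hence
\[
\beta(X)=a\cdot\det(X_1-GX_2),\qquad a=\det P_1,\quad G=-P_1^{-1}P_2,
\]
where $a$ is a monic polynomial of degree $2m$. Inserting coordinate planes for $X$ shows that $a$ times any minor of $G$ is a polynomial of degree less than $2m$. So $G$ is strictly proper, and $a$ is a common denominator of all its minors.

By realization theory \cite[Chapter 6]{Ka80}, the characteristic polynomial of a minimal realization of $G$ is the least common denominator of its minors. After adding decoupled states we obtain $A,B,C$ of size $n$ with $C(sI_n-A)^{-1}B=G$ and $\det(sI_n-A)=s^{n-2m}a$. For $\Sigma=(I_n,A,B,C)$ we then have $\chi_X=s^{n-2m}\beta(X)$.

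Since $\dim W\leq k$, there are distinct nonzero real numbers $\lambda_1,\ldots,\lambda_k$ that are not all roots of any nonzero element of $W$. Thus $\sum_i|\chi_X(\lambda_i)|>0$ on the compact set of matrices $X$ with orthonormal columns. The same inequality holds for all systems near $\Sigma$. These systems are nondegenerate, and by Lemma \ref{compact} the tuple $(\lambda_1,\ldots,\lambda_k)$ is not placeable for any of them.
\end{proof}

\section{Application to differential-algebraic equations with output feedback}

Consider the real control system
\begin{equation}\label{dae}
\frac{d}{dt}Ex(t)=Ax(t)+Bu(t),\qquad y(t)=Cx(t)
\end{equation}
with $m$ inputs and $p$ outputs. Under the feedback $u=Ky$, the exponents of its solutions are the finite eigenvalues of the pencil \eqref{closed}. For systems of high order only some of these exponents can be prescribed, and the next theorem says how many.

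\begin{theorem}
Let $q=\min\{m,p\}\geq2$ and let $E\in\R^{n\times n}$ with $\rk E\geq mp$. For all $(A,B,C)$ outside a proper algebraic subset, the system \eqref{dae} is nondegenerate. For each such system and each
\[
k\leq mp-17q^32^q\log_2(m+p),
\]
every symmetric $k$-tuple is placeable. For an open dense set of real monic polynomials of degree $k$, all $k$ roots are exactly eigenvalues of a regular closed-loop pencil with a real gain $K$.
\end{theorem}

\begin{proof}
Consider the triples $(A,B,C)$ for which $\chi_X=0$ for some complex $X$ of rank $p$. They form an algebraic set, because the complex Grassmannian is projective. We show that this set is proper.

After an equivalence transformation we may assume that $E=\operatorname{diag}(I_r,0)$ with $r\geq mp$. By \cite{BB81} there is a system $(I_{mp},A_1,B_1,C_1)$ with $\chi_X\neq0$ for all complex $X$ of rank $p$. Take $A=\operatorname{diag}(A_1,I_{n-mp})$ and extend $B_1$ and $C_1$ by zeros. This multiplies every $\chi_X$ by the same nonzero polynomial, so the resulting triple is not in the algebraic set.

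The remaining statements follow from Theorem \ref{main}.
\end{proof}

Together with Wang's theorem \cite{W92} this covers state space systems of every order. For a generic real system with $E=I_n$, real output feedback places all $n$ poles if $n<mp$. If $n\geq mp$, it places at most $mp$ poles and at least $mp-17q^32^q\log_2(m+p)$ poles.

\end{document}
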